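\documentclass{amsart}
\usepackage{amsmath,amsfonts}

\newcommand{\sN}{\mathcal N}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sB}{\mathcal B}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[A Poisson coupling for weighted depths]{A Poisson coupling for weighted depths in random binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguech, Amri and Sulzbach [\emph{J. Theoret. Probab.} \textbf{31} (2018)] showed that, in a random binary search tree on $1,\ldots,n$, the sum of the keys between the root and the key $k$ has three regimes, according as $k$ is of smaller, equal or larger order than $n/\sqrt{\log n}$. We give a short, self-contained proof. The ancestors of $k$ are matched with points of a scale-invariant Poisson process, and a comparison of expectations shows that the unmatched points are negligible. The Gaussian limit comes from counting the points near the origin and the Dickman limit from adding up the others, which explains their independence. One argument covers all keys and the last inserted node. We also give a short proof of the limit theorem for the weighted silhouette.
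\end{abstract}

\maketitle

\section{Introduction}

A binary search tree stores a list of distinct numbers, called keys. The first key occupies the root. The smaller and the larger keys are passed, in their original order, to the left and the right subtree, where the rule is applied again. A key is retrieved by walking down from the root, so its depth measures the cost of the search. For lists in uniformly random order, depths have been studied for decades; see \cite{mahmoud}.

The \emph{weighted depth} of a node is the sum of the keys met on this walk. Aguech, Lasmar and Mahmoud \cite{alm} analyzed it for the two extremal paths, and Kuba and Panholzer \cite{kp} for increasing trees. The main result of Aguech, Amri and Sulzbach \cite[Theorems 1 and 2]{aas} treats an arbitrary key $k\in\{1,\ldots,n\}$. The fluctuations are Gaussian for large $k$, follow the Dickman law for small $k$, and are a sum of independent terms of both kinds when $k$ is of order $n/\sqrt{\log n}$.

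The proof in \cite{aas} is the only one we know. It replaces the ancestors of $k$ by independent Bernoulli variables, following Devroye and Neininger \cite{dn}, and bounds the error in first and second moments. For large keys it quotes the central limit theorem for depths. For small keys it expands a bivariate characteristic function, and then reinstates the ancestors below $k$, with separate cases for bounded and unbounded $k$. The last inserted node is handled by a further argument.

In this note these steps are replaced by a single coupling. We generate the permutation by rounding a continuous sample. Every ancestor of $k$ then comes from a record of the sample, and the records form a Poisson process. Their number is exactly Poisson, and their sum on either side of $k$ is exactly a scaled Dickman variable. As the coupling is an inclusion, its error is found by subtracting expectations. No characteristic function is expanded, and no earlier result on search trees is used for the three regimes.

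Several ingredients are classical. The link between depths and records is due to Devroye \cite{dev88}. Gr\"ubel and Stefanoski \cite{gs} used it for a Poisson approximation of the unweighted depth of $k$; their paper and \cite{dn} are the closest precursors of our argument. The relation of the scale-invariant Poisson process to the Dickman law, and its use in couplings with discrete structures, are surveyed by Arratia \cite{arratia}; see also \cite{np}. Bhattacharjee and Molchanov \cite{bm} derive Dickman limits from weak convergence to this process. Other routes to such limits use transforms \cite{ht} or Stein's method \cite{bs,b26}. Our contribution is the two-sided embedding of the ancestors in Lemma \ref{lem:coupling} and the proof built on it.

\section{Preliminaries}

In the \emph{permutation model}, the keys $1,\ldots,n$, $n\ge 3$, are inserted in uniformly random order. The key $k$ has depth $D_k(n)$ and weighted depth $W_k(n)$, where the latter includes the key of the root and $k$ itself. For the node inserted last, these quantities are called $X_n$ and $\mathbb X_n$. Let $A$ be the set of ancestors of $k$, not including $k$. Then $D_k(n)=|A|$ and
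\begin{equation}\label{eq:split}
W_k(n)=k\,(D_k(n)+1)+R_k(n),\qquad R_k(n):=\sum_{j\in A}(j-k).
\end{equation}
The key $k$ may depend on $n$. Limits are taken as $n\to\infty$, and $O$-terms are uniform in $k$. We put
\[
\lambda=\log\big(k(n-k+1)\big),\qquad\text{so that}\quad \log n\le\lambda\le 2\log n .
\]
The standard deviation of $X$ is $\sigma_X$. Throughout, $\sN,\sY,\sY',\xi$ are independent, $\sN$ is standard normal, $\xi$ is uniform on $[0,1]$, and $\sY,\sY'$ have the Dickman distribution, whose Fourier transform is $t\mapsto\exp\int_0^1(e^{itx}-1)\,dx/x$.

\subsection{Depths and height}
The mean of $D_k(n)$ was found in \cite{ad} and its variance in \cite{kipr}. Asymptotic normality is proved in \cite{dn,gs} for $D_k(n)$ and in \cite{dev88} for $X_n$. We reprove what we need of these results. The one fact about search trees that we quote, for a single assertion of Theorem \ref{thm:sil}, is Devroye's theorem \cite{dev86} on the height $H_n$: in probability,
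\begin{equation}\label{eq:height}
H_n/\log n\to c^*,
\end{equation}
where $c^*=4.31\ldots$ is the solution $c>2$ of $c\log(2e/c)=1$.

\subsection{Records}\label{sec:records}
Consider the successive minima of an i.i.d.\ uniform sequence on $(0,1)$. Each is the previous one multiplied by an independent uniform variable, so their negative logarithms are the arrival times of a Poisson process of rate one. Hence the minima form a Poisson process on $(0,1)$ with intensity $dx/x$. By Campbell's formula \cite[Section 3.2]{kingman}, their sum has Fourier transform $\exp\int_0^1(e^{itx}-1)\,dx/x$, that is, it is distributed like $\sY$.

\subsection{The i.i.d.\ model}
Here the keys are independent uniform variables $U_1,U_2,\ldots$ on $[0,1]$. We read $x\in[0,1]$ as a path from the root through its binary expansion $0.x_1x_2\ldots$, with $0$ for left and $1$ for right; dyadic $x<1$ get the terminating expansion. The key eventually stored at the node $x_1\ldots x_\ell$ is $\Xi_\ell(x)$. After $n$ insertions, the deepest node on this path has depth $B_n(x)$ and weighted depth $\sB_n(x)$. The function $\sB_n$ is the \emph{weighted silhouette}.

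\section{Main results}

Theorems \ref{thm:large}--\ref{thm:sil} are due to Aguech, Amri and Sulzbach and carry the same numbers as in \cite{aas}. Their fourth theorem, on the path length and the Wiener index, is not treated here.

\subsection{Results in the permutation model}

\begin{theorem}[Large nodes]\label{thm:large}
If $k=\omega(n/\sqrt{\log n})$, then
\begin{equation}\label{eq:L1}
\E{|W_k(n)-kD_k(n)|}=o(\sigma_{kD_k(n)}).
\end{equation}
If $k/n=\alpha+o((\log n)^{-1/2})$ for some $\alpha\in(0,1)$, then, in distribution,
\begin{equation}\label{eq:L2}
\left(\frac{D_k(n)-2\log n}{\sqrt{2\log n}},\frac{W_k(n)-2\alpha n\log n}{\alpha n\sqrt{2\log n}}\right)\to(\sN,\sN).
\end{equation}
The node inserted last satisfies, in distribution,
\begin{equation}\label{eq:L3}
\left(\frac{X_n-2\log n}{\sqrt{2\log n}},\frac{\mathbb X_n}{2n\log n}\right)\to(\sN,\xi).
\end{equation}
\end{theorem}

\begin{theorem}[Small nodes]\label{thm:small}
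The following limits hold in distribution. If $k=O(n/\sqrt{\log n})$, then
\begin{equation}\label{eq:S1}
\left(\frac{D_k(n)-\E{D_k(n)}}{\sigma_{D_k(n)}},\frac{W_k(n)-kD_k(n)}{n}\right)\to(\sN,\sY).
\end{equation}
If $k\sqrt{\log n}/n\to\beta\in[0,\infty)$, then
\begin{equation}\label{eq:S2}
\left(\frac{D_k(n)-\E{D_k(n)}}{\sigma_{D_k(n)}},\frac{W_k(n)-\E{W_k(n)}}{n}\right)\to(\sN,\sY+\sqrt2\beta\sN-1).
\end{equation}
Here the first coordinate may be replaced by $(D_k(n)-2\log n)/\sqrt{2\log n}$ if and only if $\log(n/k)=o(\sqrt{\log n})$, which always holds when $\beta>0$. If $k\sqrt{\log n}/n=\beta+o((\log n)^{-1/2})$ with $\beta>0$, then
\begin{equation}\label{eq:S3}
\left(\frac{D_k(n)-2\log n}{\sqrt{2\log n}},\frac{W_k(n)-2\beta n\sqrt{\log n}}{n}\right)\to(\sN,\sY+\sqrt2\beta\sN).
\end{equation}
\end{theorem}

In the arXiv version of \cite{aas}, display \eqref{eq:S2} has first coordinate $(D_k(n)-2\log n)/\sqrt{2\log n}$ for all $\beta\ge0$. For $\beta=0$ this can fail, since $D_1(n)/\log n\to1$ in probability. The statement above says exactly when it is true.

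Both theorems will be read off from one limit law, in which the regimes play no role.

\begin{proposition}[All nodes]\label{prop}
If $k/n\to\alpha\in[0,1]$, then, in distribution,
\[
\left(\frac{D_k(n)-\lambda}{\sqrt\lambda},\frac{R_k(n)}{n}\right)\to\big(\sN,\ (1-\alpha)\sY-\alpha\sY'\big).
\]
The same is true conditionally on the event that $k$ is inserted last.
\end{proposition}

\subsection{Results in the i.i.d.\ model}

\begin{theorem}[Weighted silhouette]\label{thm:sil}
Almost surely, $\Xi_\ell$ converges uniformly, as $\ell\to\infty$, to a continuous, strictly increasing bijection $\Xi$ of $[0,1]$. For all $x\in[0,1]$ and $m\ge1$, in probability,
\begin{gather}
\frac{\sB_n(x)}{\log n}\to\Xi(x),\qquad \int_0^1\left|\frac{\sB_n(y)}{\log n}-\Xi(y)\right|^m dy\to0,\label{eq:B1}\\
\sup_{y\in[0,1]}\frac{\sB_n(y)}{\log n}\to c^*.\label{eq:B2}
\end{gather}
Moreover, with $\sN$ independent of $\Xi$, in distribution,
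\begin{equation}\label{eq:B3}
\left(\frac{B_n(x)-\log n}{\sqrt{\log n}},\frac{\sB_n(x)}{\log n}\right)\to(\sN,\Xi(x)).
\end{equation}
\end{theorem}

\textbf{Conclusions.} By Proposition \ref{prop}, the two terms in \eqref{eq:split} fluctuate independently, on the scales $k\sqrt{\log n}$ and $n$. The three regimes record which scale is larger. For $\alpha>0$, the proposition also identifies the term that is discarded in \eqref{eq:L1}.

\subsection{Further results and remarks}\hfill

\textbf{Moments.} The expansions preceding Theorem 1 in \cite{aas},
\begin{equation}\label{eq:mom}
\E{W_k(n)}=k\lambda+n+O(k+\log n),\quad \Var(W_k(n))=k^2\lambda+\frac{n^2}2+O(kn),
\end{equation}
also follow from our lemmas; see Section \ref{sec:mom}.

\medskip\textbf{Rate of convergence.} Lemma \ref{lem:coupling} shows that the $L_1$-Wasserstein distance between $R_k(n)/n$ and $((n-k)\sY-(k-1)\sY')/n$ is $O(\log n/n)$, uniformly in $k$.

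\medskip\textbf{Outline.} Section \ref{sec:nodes} contains the coupling and the proofs of Proposition \ref{prop} and Theorems \ref{thm:large} and \ref{thm:small}. Theorem \ref{thm:sil} is proved in Section \ref{sec:sil}, which needs only the criterion \eqref{eq:anc} from Section \ref{sec:nodes}.

\section{Proofs}

\subsection{Weighted depths of labelled nodes}\label{sec:nodes}

We write $D,W,R$ for $D_k(n),W_k(n),R_k(n)$. The following criterion is well known and holds for any list of distinct keys $j\ne k$:
\begin{equation}\label{eq:anc}
\text{$j$ is an ancestor of $k$}\iff\text{$j$ precedes $k$ and all keys between $j$ and $k$.}
\end{equation}
Indeed, the keys from $j$ to $k$ all follow the same route down to the first of them to be inserted. That key is $j$, or it is $k$, or it sends $j$ and $k$ to different subtrees. Thus
\[
\Prob{j\in A}=p_j:=\frac1{|j-k|+1},\qquad \sum_{j\ne k}p_j=\lambda+O(1).
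\]
Given that $k$ is inserted last, the probability is $1/|j-k|$ instead, which is at least $p_j$.

\begin{lemma}[Coupling]\label{lem:coupling}
The tree, with or without conditioning on $k$ being inserted last, can be coupled with a Poisson process $\Pi$ of intensity $dx/|x|$ on $(1-k,n-k)\setminus\{0\}$ such that
\[
N:=\#\{x\in\Pi:|x|>1\}\qquad\text{and}\qquad S:=\sum_{x\in\Pi}x
\]
satisfy $\E{|D-N|}=O(1)$ and $\E{|R-S|}=O(\log n)$. Further, $\E N=\lambda+O(1)$, and $S$ is distributed like $(n-k)\sY-(k-1)\sY'$.
\end{lemma}

\begin{proof}
Sample $V_1,V_2,\ldots$ independently and uniformly from $(1-k,n-k)$. Call $V_i$ a \emph{record} if no earlier sample lies between $0$ and $V_i$, and let $\Pi$ be the set of records. The positive and the negative samples form two independent i.i.d.\ uniform sequences (one is empty if $k\in\{1,n\}$). By Section \ref{sec:records}, $\Pi$ and $S$ have the stated laws. Integrating the intensity gives $\E N=\log^+(k-1)+\log^+(n-k)=\lambda+O(1)$.

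Round each sample away from zero to an integer and add $k$. This gives i.i.d.\ uniform elements of $\{1,\ldots,n\}\setminus\{k\}$, so deleting repetitions leaves these keys in uniformly random order. Put $k$ into this list at an independent uniform position or, in the conditioned case, at the end. Build the tree from the resulting list.

Let $x_j$ be the first sample that produces the key $j$. The $x_j$ are distinct and $|x_j-(j-k)|\le1$. The main observation is that
\begin{equation}\label{eq:incl}
j\in A\implies x_j\in\Pi .
\end{equation}
Indeed, an earlier sample between $0$ and $x_j$ would produce a key strictly between $k$ and $j$ ahead of $j$, contrary to \eqref{eq:anc}.

Only $j=k\pm1$ can have $|x_j|\le1$, so \eqref{eq:incl} gives $D\le N+2$. Since $\E D\ge\sum_{j\neq k}p_j=\lambda+O(1)$, the non-negative variable $N+2-D$ has bounded mean. This is the first estimate.

Next, $R$ and $S$ differ by the rounding errors and the unmatched points. By \eqref{eq:incl} and $|x_j|\ge|j-k|-1=1/p_j-2$,
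\[
|R-S|\le D+\sum_{x\in\Pi}|x|-\sum_{j\in A}|x_j|\le 3D+\sum_{x\in\Pi}|x|-\sum_{j\in A}\frac1{p_j}.
\]
On the right, the first sum has mean $n-1$, the length of the interval, and the second has mean at least $n-1$. Hence $\E{|R-S|}\le3\E D=O(\log n)$.
\end{proof}

\textbf{Proof of Proposition \ref{prop}.} Cut $\Pi$ at distance $r=n/\log n$ from the origin, and let
\[
N'=\#\{x\in\Pi:1<|x|\le r\},\qquad S'=\sum_{x\in\Pi,\,|x|>r}x .
\]
These variables depend on disjoint parts of a Poisson process, so they are independent. Moreover,
\[
\E{|N-N'|}\le2\log\log n=o(\sqrt\lambda),\qquad \E{|S-S'|}\le 2r=o(n).
\]
Thus $N'$ is a Poisson variable with mean $\lambda+o(\sqrt\lambda)$, and $(N'-\lambda)/\sqrt\lambda\to\sN$. Also, $S'/n$ has the same limit law as $S/n$, that of $(1-\alpha)\sY-\alpha\sY'$. By independence the convergence is joint, and by Lemma \ref{lem:coupling} we may replace $(N',S')$ by $(D,R)$. \qed

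\medskip
The theorems are phrased in terms of $\sigma_D$, so we also check that $\sigma_D\sim\sqrt\lambda$.

\begin{lemma}\label{lem:var}
In the permutation model, the indicators of the events $\{j\in A\}$, $j\ne k$, are uncorrelated on each side of $k$. The covariances across $k$ are positive and sum to $O(1)$. Consequently, both $\E D$ and $\Var(D)$ equal $\lambda+O(1)$.
\end{lemma}

\begin{proof}
Given which key of a set comes first, the others are still in uniformly random order. By \eqref{eq:anc}, this gives $\Prob{i,j\in A}=p_ip_j$ when $i$ lies between $k$ and $j$. Now let $i=k-a$ and $j=k+b$ with $a,b\ge1$. If both are ancestors, one of them comes first among the $a+b+1$ keys $i,\ldots,j$. Therefore
\[
\Prob{i,j\in A}=\frac{p_j+p_i}{a+b+1}=p_ip_j+\frac{p_ip_j}{a+b+1}.
\]
The last term is at most $(ab)^{-3/2}$, which is summable over $a,b\ge1$. Finally, $\sum p_j$ and $\sum p_j(1-p_j)$ both equal $\lambda+O(1)$.
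\end{proof}

Below we abbreviate $G_n=(D-2\log n)/\sqrt{2\log n}$.

\subsubsection{Large nodes: proof of Theorem \ref{thm:large}}
By \eqref{eq:split},
\[
\E{|W-kD|}\le k+\sum_{j\ne k}|j-k|\,p_j\le2n,
\]
whereas $\sigma_{kD}\sim k\sqrt\lambda\ge k\sqrt{\log n}=\omega(n)$. This is \eqref{eq:L1}.

If $k/n\to\alpha\in(0,1)$, then $\lambda=2\log n+O(1)$, so $G_n\to\sN$ by Proposition \ref{prop}. The second coordinate in \eqref{eq:L2} equals
\[
\frac{k}{\alpha n}\,G_n+\frac{(k/n-\alpha)\sqrt{2\log n}}{\alpha}+\frac{W-kD}{\alpha n\sqrt{2\log n}},
\]
and the last two terms tend to zero in probability. This gives \eqref{eq:L2}.

The last key is uniform on $\{1,\ldots,n\}$, so we may write it as $\lceil n\xi\rceil$. Given $\xi=\alpha\in(0,1)$, the pair $(X_n,\mathbb X_n)$ is distributed like $(D,W)$ for $k=\lceil n\alpha\rceil$, conditioned on $k$ being inserted last. Proposition \ref{prop} and \eqref{eq:split} yield $(G_n,W/(2n\log n))\to(\sN,\alpha)$. Integrating over $\alpha$ proves \eqref{eq:L3}. \qed

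\subsubsection{Small nodes: proof of Theorem \ref{thm:small}}
Now $k/n\to0$. Since $W-kD=R+k$, the limit \eqref{eq:S1} is the case $\alpha=0$ of Proposition \ref{prop}, combined with Lemma \ref{lem:var}. For \eqref{eq:S2}, write
\[
\frac{W-\E W}{n}=\frac{k\sigma_D}{n}\cdot\frac{D-\E D}{\sigma_D}+\frac Rn-\frac{\E R}{n}.
\]
By Lemma \ref{lem:coupling}, $\E R=n-2k+O(\log n)\sim n$. Further,
\[
\lambda=2\log n-\log(n/k)+o(1),
\]
and $\log(n/k)=O(\log\log n)$ if $\beta>0$. Hence $k\sigma_D/n\to\sqrt2\beta$ for $\beta>0$. This holds for $\beta=0$ as well, because $\lambda\le 2\log n$. So \eqref{eq:S2} follows. Next,
\[
G_n=\sqrt{\frac{\lambda}{2\log n}}\cdot\frac{D-\lambda}{\sqrt\lambda}-\frac{\log(n/k)+o(1)}{\sqrt{2\log n}} .
\]
If $\log(n/k)=o(\sqrt{\log n})$, then $G_n-(D-\E D)/\sigma_D\to0$ in probability. Conversely, the first term on the right is tight with centred normal limit points, so $G_n\to\sN$ forces the second term to vanish. Finally, the second coordinate in \eqref{eq:S3} equals
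\[
\frac{W-kD}{n}+\frac{k\sqrt{2\log n}}{n}\,G_n+2\sqrt{\log n}\left(\frac{k\sqrt{\log n}}{n}-\beta\right).
\]
The last term tends to zero by assumption, so \eqref{eq:S3} follows from \eqref{eq:S1}. \qed

\subsubsection{Proof of \eqref{eq:mom}}\label{sec:mom}
The mean follows from \eqref{eq:split} and $\E R=n-2k+O(\log n)$. As $ij\le kn$ for $i<k<j$, Lemma \ref{lem:var} gives $\Var(W)=\sum_{j\ne k}j^2p_j(1-p_j)+O(kn)$. Substitute $j^2=k^2+2k(j-k)+(j-k)^2$. The three resulting sums are $k^2\lambda$, $0$ and $n^2/2$, each up to $O(kn)$. \qed

\subsection{The weighted silhouette}\label{sec:sil}
We prove Theorem \ref{thm:sil}.

\medskip\textbf{The limit.} We use the idea of Cantor's isomorphism theorem for dense orders; the resulting function is a random distribution function of the type introduced by Dubins and Freedman \cite{df}. Almost surely, the $U_i$ are distinct and form a dense subset of $(0,1)$. The values that would be placed at a given external node fill a non-empty open interval, so every node of the infinite binary tree is eventually occupied.

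Give the node $v_1\ldots v_\ell$ a second label, the dyadic number $0.v_1\ldots v_\ell1$. These labels also obey the search tree rule, so both labellings order the nodes in the same way. Sending the second label to the key is therefore an increasing bijection between two dense subsets of $(0,1)$. It extends to an increasing homeomorphism $\Xi$ of $[0,1]$, since a monotone map with dense range has no jumps. By construction,
\[
\Xi_\ell(x)=\Xi(0.x_1\ldots x_\ell1),\qquad |0.x_1\ldots x_\ell1-x|\le2^{-\ell-1}.
\]
As $\Xi$ is uniformly continuous, $\Xi_\ell\to\Xi$ uniformly.

\medskip\textbf{Proof of \eqref{eq:B1}.} Fix $x$ and let $I_i$ indicate that $U_i$ is placed on the path $x$. The rank of $U_i$ among $U_1,\ldots,U_i$ is uniform and independent of the relative order of the earlier keys, and exactly one of the $i$ external nodes lies on the path. So, as in \cite{dev88}, the $I_i$ are independent with means $1/i$. Put $M_n=I_1+\dots+I_n=B_n(x)+1$. The central limit theorem gives
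\[
Z_n:=(B_n(x)-\log n)/\sqrt{\log n}\to\sN .
\]
Also $\E{e^{M_n/\log n}}\le\exp((e^{1/\log n}-1)(1+\log n))=O(1)$, whence $M_n/\log n\to1$ in $L_m$. The ratio $\sB_n(x)/M_n\in[0,1]$ is the average of $\Xi_0(x),\ldots,\Xi_{M_n-1}(x)$, so it tends to $\Xi(x)$ almost surely. Therefore
\[
\left|\frac{\sB_n(x)}{\log n}-\Xi(x)\right|\le\left|\frac{M_n}{\log n}-1\right|+\left|\frac{\sB_n(x)}{M_n}-\Xi(x)\right|\to0\quad\text{in }L_m .
\]
The $m$th moments are bounded uniformly in $x$, as the law of $M_n$ does not depend on $x$. Integrating over $x$ completes the proof of \eqref{eq:B1}.

\medskip\textbf{Proof of \eqref{eq:B2}.} Keys are at most one, so $\sup_y\sB_n(y)\le H_n+1$. Fix $\delta\in(0,1)$ and let $H_n'$ be the height of the search tree built from those of $U_1,\ldots,U_n$ that exceed $1-\delta$. By \eqref{eq:anc}, ancestors in that tree are ancestors in the full tree, so $\sup_y\sB_n(y)\ge(1-\delta)H_n'$. Given its size, which is almost surely asymptotic to $\delta n$, the smaller tree is a random binary search tree. Apply \eqref{eq:height} to both trees and let $\delta\downarrow0$.

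\medskip\textbf{Proof of \eqref{eq:B3}.} By \eqref{eq:B1}, it is enough to show that $Z_n$ and $\Xi(x)$ are asymptotically independent. This is an instance of R\'enyi's mixing property \cite{renyi}, whose proof we recall. Take bounded Lipschitz functions $f,g$ and let $g_s$ be the conditional expectation of $g(\Xi(x))$ given $(I_i)_{i\le s}$, for $s\le\infty$. For finite $s$, dropping $I_1,\ldots,I_s$ from $Z_n$ changes it by at most $s/\sqrt{\log n}$ and makes it independent of $g_s$. Thus
\[
\E{f(Z_n)g_s}\to\E{f(\sN)}\E{g(\Xi(x))}.
\]
Since $g_s\to g_\infty$ in $L_1$, the same holds for $s=\infty$, where the left side equals $\E{f(Z_n)g(\Xi(x))}$. \qed

\begin{thebibliography}{99}

\bibitem{aas} R. Aguech, A. Amri and H. Sulzbach, On weighted depths in random binary search trees, \emph{J. Theoret. Probab.} \textbf{31} (2018), 1929--1951. Numbering as in arXiv:1707.00165.

\bibitem{alm} R. Aguech, N. Lasmar and H. Mahmoud, Extremal weighted path lengths in random binary search trees, \emph{Probab. Engrg. Inform. Sci.} \textbf{21} (2007), 133--141.

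\bibitem{ad} S. R. Arora and W. T. Dent, Randomized binary search technique, \emph{Comm. ACM} \textbf{12} (1969), 77--80.

\bibitem{arratia} R. Arratia, On the central role of scale invariant Poisson processes on $(0,\infty)$, in \emph{Microsurveys in Discrete Probability}, Amer. Math. Soc., 1998; arXiv:1611.05572.

\bibitem{b26} C. Bhattacharjee, Dickman approximation of randomly weighted sums via Stein's method, arXiv:2606.27875 (2026).

\bibitem{bm} C. Bhattacharjee and I. Molchanov, Convergence to scale-invariant Poisson processes and applications in Dickman approximation, \emph{Electron. J. Probab.} \textbf{25} (2020), no. 79.

\bibitem{bs} C. Bhattacharjee and M. Schulte, Dickman approximation of weighted random sums in the Kolmogorov distance, arXiv:2211.10171 (2022).

\bibitem{dev86} L. Devroye, A note on the height of binary search trees, \emph{J. ACM} \textbf{33} (1986), 489--498.

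\bibitem{dev88} L. Devroye, Applications of the theory of records in the study of random trees, \emph{Acta Inform.} \textbf{26} (1988), 123--130.

\bibitem{dn} L. Devroye and R. Neininger, Distances and finger search in random binary search trees, \emph{SIAM J. Comput.} \textbf{33} (2004), 647--658.

\bibitem{df} L. E. Dubins and D. A. Freedman, Random distribution functions, \emph{Bull. Amer. Math. Soc.} \textbf{69} (1963), 548--551.

\bibitem{gs} R. Gr\"ubel and N. Stefanoski, Mixed Poisson approximation of node depth distributions in random binary search trees, \emph{Ann. Appl. Probab.} \textbf{15} (2005), 279--297.

\bibitem{ht} H.-K. Hwang and T.-H. Tsai, Quickselect and the Dickman function, \emph{Combin. Probab. Comput.} \textbf{11} (2002), 353--371.

\bibitem{kingman} J. F. C. Kingman, \emph{Poisson Processes}, Oxford University Press, 1993.

\bibitem{kipr} P. Kirschenhofer and H. Prodinger, Comparisons in Hoare's Find algorithm, \emph{Combin. Probab. Comput.} \textbf{7} (1998), 111--120.

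\bibitem{kp} M. Kuba and A. Panholzer, On weighted path lengths and distances in increasing trees, \emph{Probab. Engrg. Inform. Sci.} \textbf{21} (2007), 419--433.

\bibitem{mahmoud} H. M. Mahmoud, \emph{Evolution of Random Search Trees}, Wiley, 1992.

\bibitem{np} J. Najnudel and J. Pitman, Feller coupling of cycles of permutations and Poisson spacings in inhomogeneous Bernoulli trials, \emph{Electron. Commun. Probab.} \textbf{25} (2020), no. 73.

\bibitem{renyi} A. R\'enyi, On mixing sequences of sets, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{9} (1958), 215--228.

\end{thebibliography}

\end{document}
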